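# Singularity Theorems without Symmetry for Generalized Brans-Dicke Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the coupling functions $\omega(\varphi)$ for which Penrose's singularity theorem holds for the Jordan-frame metric of a generalized Brans-Dicke theory. It holds for all potentials and all matter obeying the null energy condition if and only if one explicit integral of $\omega$ converges. We also prove a Hawking-type theorem for variable coupling. If $\liminf_{\varphi\to0}\omega>-1$, every observer in a contracting closed universe with ordinary matter and no potential has a bounded lifetime. Neither theorem assumes any symmetry, any bound on the scalar field, or any condition on $d\omega/d\varphi$. For homogeneous collapse we obtain a sharp criterion for null incompleteness, with threshold $\omega=-9/8$, and we show that isotropic dust collapse is singular for every coupling function.

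## I. Introduction

Brando, Falciano and Guimarães [1] asked whether the free function $\omega(\varphi)$ of generalized Brans-Dicke (GBD) theories [2,3] can be chosen to prevent singularities. They considered Friedmann-Lemaître-Robertson-Walker (FLRW) interiors filled with a barotropic fluid. Their couplings either diverge at $\varphi=0$ or are restricted to $\varphi\ge1$. A case-by-case discussion led them to conclude that collapse is singular, apart from a fine-tuned bounce. They suggested that less symmetric solutions might avoid the singularity more easily.

The classical theorems [4,5] do not settle this question. They apply to the Einstein metric $\tilde g=\varphi g$, whereas matter follows geodesics of the Jordan metric $g$. If $\varphi\to0$, a singularity of $\tilde g$ can lie infinitely far away for $g$. This happens in FLRW models with constant $\omega\le-4/3$ [6] and with suitable variable couplings [7].

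The strongest symmetry-free results for $g$ that we know come from Bakry-Émery geometry. Building on Case [8], Woolgar [9] proved a singularity theorem for constant $\omega>-1$. Cosmological theorems followed in [10,11], and weighted Penrose theorems in [12,13]. For $\omega\le-1$ these works give incompleteness of $g$ only under an assumption on $\varphi$ throughout the future. The Penrose theorems also cover variable couplings with $\inf\omega>-1$. The timelike theorems do not, because the curvature then contains a term $(d\omega/d\varphi)(\nabla\varphi)^2$ of uncontrolled size and sign.

Here we place the hypotheses on the theory and on the initial data alone. Section II introduces the relevant integrals of $\omega$, and Section III proves two estimates. Section IV gives a necessary and sufficient condition for Penrose's theorem. Section V proves the Hawking-type theorem and then treats homogeneous models. All the couplings of [1] satisfy our conditions, so neither fine-tuning nor loss of symmetry removes their singularities. Section VI lists what remains open.

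## II. Generalized Brans-Dicke Theories

We use signature $(-+++)$ and $8\pi G=1$. The action is

$$S=\int d^4x\sqrt{-g}\left[\frac12\Big(\varphi R-\frac{\omega(\varphi)}{\varphi}(\nabla\varphi)^2\Big)-U(\varphi)+\mathcal L_{\rm mat}\right].\tag{1}$$

The theories of [1] have $U=0$. A *coupling function* is any smooth $\omega$ with $2\omega+3>0$ on an interval $D=(\varphi_-,\varphi_+)\subset(0,\infty)$. Solutions are smooth, connected and time-oriented, and $\varphi$ takes values in $D$. Completeness always refers to $g$.

Fix $\varphi_*\in D$ and set

$$\tilde g=\varphi g,\qquad \chi(\varphi)=\int_\varphi^{\varphi_*}\sqrt{2\omega(y)+3}\,\frac{dy}{y},\qquad W=\frac{U}{\varphi^2}.\tag{2}$$

The field $\chi$ increases as $\varphi$ decreases, and we write $\chi_\infty$ for its limit at $\varphi_-$. With $T=g^{\mu\nu}T_{\mu\nu}$, the field equations take the standard form

$$\tilde R_{\mu\nu}=\tfrac12\partial_\mu\chi\,\partial_\nu\chi+W\tilde g_{\mu\nu}+\frac1\varphi\Big(T_{\mu\nu}-\tfrac12Tg_{\mu\nu}\Big),\tag{3}$$

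$$\tilde\Box\chi=2\frac{dW}{d\chi}-\frac{T}{\varphi^2\sqrt{2\omega+3}}.\tag{4}$$

The null and strong energy conditions (NEC and SEC) refer to the matter tensor $T_{\mu\nu}$ only.

### A. Conditions on the coupling function

For $c>0$ and $\varphi_0\in D$, define

$$I_c(\varphi_0)=\frac1{\varphi_0}+\int_{\varphi_-}^{\varphi_0}e^{-c[\chi(y)-\chi(\varphi_0)]}\,\frac{dy}{y^2}.\tag{5}$$

With the convention $\sup\emptyset=0$, define also

$$K=\int_0^\infty E(s)\,ds,\qquad E(s)=\sup\big\{e^{-\chi(\varphi)/2}\varphi^{-1/2}:\ \chi(\varphi)\ge s\big\}.\tag{6}$$

Whether $I_c$ and $K$ are finite does not depend on $\varphi_0$ or $\varphi_*$. When $\chi_\infty=\infty$, exchanging the order of integration gives

$$I_c(\varphi_*)=c\int_0^\infty \frac{e^{-c\chi}}{\varphi}\,d\chi.\tag{7}$$

Let $\underline\omega=\liminf_{\varphi\to0}\omega$ if $\varphi_-=0$, and $\underline\omega=\infty$ if $\varphi_->0$. For any $0<j<\sqrt{2\underline\omega+3}$, Eq. (2) gives

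$$\varphi^{-1}\le C\,(1+e^{\chi/j})\quad\text{on }D.\tag{8}$$

Consequently

$$\underline\omega>-1\ \Rightarrow\ I_1,\,K<\infty,\qquad\quad \underline\omega>-\tfrac98\ \Rightarrow\ I_{2/\sqrt3}<\infty.\tag{9}$$

For constant $\omega$ on $(0,\infty)$ these are equivalences. In general the integral conditions are weaker. For example, if $\omega=-1+\beta/\ln(1/\varphi)$ near $\varphi=0$, then $I_1<\infty$ exactly when $\beta>1$, and $K<\infty$ exactly when $\beta>2$.

### B. General relativity limit

We call a closed spacelike two-surface *trapped* if

$$\Theta\equiv\theta+\ell(\ln\varphi)<0$$

for every future null normal $\ell$, where $\theta$ is the expansion in $g$. We call a spacelike hypersurface *contracting* if $\theta+\frac32n(\ln\varphi)<0$, where $n$ is its future unit normal and $\theta$ its mean curvature.

These are the usual notions for $\tilde g$, and the first is the one used in [8,9]. They follow from $\theta<0$ when the initial gradient of $\varphi$ is small, which is the regime close to general relativity assumed in [1]. Both branches of couplings in [1] have $\underline\omega=\infty$.

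## III. Geometrical Setting

Consider a hypersurface-orthogonal congruence of causal geodesics of $\tilde g$, with affine parameter $s$, expansion $-h$ and cross-section $v$. Before any focal point, Eq. (3) and the Raychaudhuri equation give

$$v'=-hv,\qquad h'\ge\frac{h^2}{n}+\frac{\chi'^2}{2}.\tag{10}$$

For null geodesics this holds with $n=2$, under the NEC and for any $U$. For timelike geodesics it holds with $n=3$, under the SEC and for $U=0$.

The last term in (10) limits how far $\chi$ can move before the congruence focuses. In the null case this is the field excursion bound of Herderschee and Wall [14], which is the case $q=0$, $n=2$ of the second inequality in (12) below. We combine it with the remaining term to control integrals of $1/\varphi$.

**Lemma 1.** *Suppose (10) holds on $[0,s_*)$, with $v(0)=1$, $h(0)=h_0>0$ and $\varphi(0)=\varphi_0$. Let $q\ge0$ and $c=\sqrt{2(q+1/n)}$. Then*

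$$\int_0^{s_*}\frac{v^q}{\varphi}\,ds\le\frac{2\,I_c(\varphi_0)}{c^2h_0}.\tag{11}$$

*Proof.* The function $h$ increases, so it stays positive. Put $w=h_0v^q/h$, so that $w(0)=1$. Then

$$-\frac{w'}{w}\ge\frac{c^2h}{2}+\frac{\chi'^2}{2h}\ge c|\chi'|.$$

Thus $w$ is positive and decreasing, and

$$v^q\le-\frac{2w'}{c^2h_0},\qquad w\le e^{-c[\chi-\chi(\varphi_0)]}.\tag{12}$$

For $y\in(\varphi_-,\varphi_0)$ let $A_y=\{s:\varphi(s)<y\}$. On $A_y$ we have $w\le e^{-c[\chi(y)-\chi(\varphi_0)]}$. Since $w$ is monotone,

$$\int_{A_y}(-w')\,ds\le e^{-c[\chi(y)-\chi(\varphi_0)]}.$$

We also have the pointwise bound

$$\frac1{\varphi(s)}\le\frac1{\varphi_0}+\int_{\varphi_-}^{\varphi_0}\mathbf 1_{A_y}(s)\,\frac{dy}{y^2}.$$

Multiplying it by $-w'$ and integrating gives $\int(-w')\varphi^{-1}ds\le I_c(\varphi_0)$. The first inequality in (12) now yields (11). ∎

No monotonicity of $\varphi$ was needed.

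The second lemma is purely geometrical. It averages over geodesics, in the spirit of Santaló's formula. "Almost every" refers to the natural measure on initial positions and directions on a Cauchy surface.

**Lemma 2.** *Let $\Sigma$ be a compact spacelike Cauchy surface of $(M,g)$. Let $\zeta:J^+(\Sigma)\to[0,\zeta_*]$, with $\zeta_*<\infty$, be nondecreasing along future causal curves. Suppose that $\zeta$ is smooth with timelike gradient outside a closed set of measure zero, and put $N=|g(\nabla\zeta,\nabla\zeta)|^{-1/2}$. If $\int_{J^+(\Sigma)}N^2\,dV<\infty$, then almost every null geodesic is future incomplete.*

*Proof.* Let $\Gamma$ be the set of null geodesics whose spatial momentum at $\Sigma$ satisfies $|\mathbf p|\le1$. It carries the finite measure $d\nu=d^3x\,d^3p$. Let $\lambda$ be the affine parameter.

Liouville's theorem [15] states that $d\lambda\,d\nu=dV\,d^3p/|\mathbf p|$ on the bundle of future null cones. The last factor may be evaluated in any orthonormal frame. Let $F$ be the indicator function of the part of this bundle swept out by $\Gamma$ to the future of $\Sigma$.

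Where $\zeta$ is smooth, use the rest frame of its level sets, in which $d\zeta/d\lambda=|\mathbf p|/N$. Along each geodesic $\zeta$ is monotone and increases by at most $\zeta_*$. Hence

$$\int dV\,\frac1N\int F\,d^3p\le\zeta_*\,\nu(\Gamma).$$

Splitting the momentum integral at $|\mathbf p|=N$ and using $F\le1$ gives

$$\int F\,\frac{d^3p}{|\mathbf p|}\le2\pi N^2+\frac1N\int F\,d^3p.$$

Integrating over $J^+(\Sigma)$, we find that the future affine length $\lambda_{\max}$ satisfies

$$\int_\Gamma\lambda_{\max}\,d\nu\le2\pi\int N^2\,dV+\zeta_*\,\nu(\Gamma)<\infty.$$

So $\lambda_{\max}$ is finite almost everywhere. ∎

## IV. Collapsing Compact Objects

We now consider collapse with no symmetry and with arbitrary matter obeying the NEC. No matching to an exterior solution is required.

**Theorem 1.** *Let $\omega$ be any coupling function.*

*(a) Suppose $I_1<\infty$, and let $U$ be arbitrary. Consider a solution that obeys the NEC and has a noncompact Cauchy surface and a trapped surface $S$. Then some null geodesic normal to $S$ is future incomplete. If the null normals are normalized against a timelike vector field, its affine length is at most*

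$$\Lambda=\max_{S,\,\ell}\frac{2\varphi\,I_1(\varphi)}{|\Theta|}.\tag{13}$$

*(b) Suppose $I_1=\infty$. Then for some smooth $U>0$ there is a vacuum solution with Cauchy surface $\mathbb R^3$ and trapped spheres in which every causal geodesic is future complete.*

*(c) Suppose $I_1=\infty$ and $\chi_\infty=\infty$. Then for $U=0$ there is a vacuum solution with a noncompact Cauchy surface and a trapped surface whose normal null geodesics are all future complete.*

As $\omega\to\infty$ we have $\varphi I_1\to1$, and (13) reduces to Penrose's bound.

### A. Convergent integral

*Proof of (a).* Let $\lambda$ be the $g$-affine parameter of a null geodesic normal to $S$. Its $\tilde g$-affine parameter satisfies $ds=\varphi\,d\lambda$, and $h=-\Theta/\varphi$. The two metrics have the same focal points along it.

Apply Lemma 1 with $n=2$ and $q=0$, so that $c=1$. On any initial segment without focal points,

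$$\lambda=\int\frac{ds}{\varphi}\le\frac{2I_1(\varphi_0)}{h_0}\le\Lambda.$$

The rest is Penrose's argument [4,5]. Suppose that every normal null geodesic extends beyond $\lambda=\Lambda$. Each then has a focal point in $(0,\Lambda]$, after which it lies in $I^+(S)$. The closed set $\partial J^+(S)$ is therefore contained in the exponential image of a compact set of null normals, so it is compact.

Projection along a timelike vector field maps this achronal hypersurface without boundary onto a nonempty, open and compact subset of the Cauchy surface. That is impossible, because the Cauchy surface is connected and noncompact. ∎

### B. Divergent integral

*Proof of (b).* Since $I_1=\infty$, we have $\varphi_-=0$. Define $\kappa\in(0,1)$ by $1/\kappa=1+\sqrt{\varphi/(2\omega+3)}$, so that

$$\frac{d\chi}{\kappa}=d\chi+\frac{|d\varphi|}{\sqrt\varphi}.\tag{14}$$

Take $\tilde g=-d\tau^2+\tilde a^2d\mathbf x^2$ for $0<\chi<\chi_\infty$. With a dot denoting $d/d\tau$, set

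$$\tilde a=e^{-\int_0^\chi d\chi/(2\kappa)},\qquad \tilde H=-e^{\int_0^\chi\kappa\,d\chi/2},\qquad \dot\chi=-2\kappa\tilde H,\qquad W=(3-\kappa^2)\tilde H^2.$$

These formulas define a smooth positive potential $U=\varphi^2W$ on $D$. Direct substitution gives

$$\frac{\dot{\tilde a}}{\tilde a}=\tilde H,\qquad 3\tilde H^2=\frac{\dot\chi^2}{4}+W,\qquad \dot{\tilde H}=-\frac{\dot\chi^2}{4},$$

which is (3). Differentiating the middle equation gives $\ddot\chi+3\tilde H\dot\chi=-2\,dW/d\chi$, which is (4). Spheres of comoving radius larger than $1/(\tilde a|\tilde H|)$ are trapped.

Write $g=a^2(-d\eta^2+d\mathbf x^2)$, where $a^2=\tilde a^2/\varphi$, and put $B=e^{-\chi}/\varphi$. By (14), $a^2\ge e^{-2\sqrt{\varphi_*}}B$. Since $\kappa<1$ we have $\tilde a|\tilde H|\le1$, and hence $d\eta\ge d\chi/(2\kappa)$. A causal geodesic with comoving momentum $\mathbf p$ and mass $m\in\{0,1\}$ therefore satisfies, for some $C>0$,

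$$d\lambda=\frac{a^2\,d\eta}{\sqrt{\mathbf p^2+m^2a^2}}\ge C\min(B,\sqrt B)\Big(d\chi+\frac{|d\varphi|}{\sqrt\varphi}\Big).$$

There are three cases.

1. If $\chi_\infty<\infty$, then $B$ is comparable to $1/\varphi$. The second term diverges like $\int d\varphi/\varphi$.
2. If $\chi_\infty=\infty$ and $B\le1$ for all large $\chi$, the first term diverges, because $\int B\,d\chi=\infty$ by (7).
3. Otherwise $\chi_\infty=\infty$ and $B>1$ at arbitrarily large values of $\chi$. Since $e^\chi B$ increases, each such value is followed by a unit interval on which $B\ge1/e$. The first term again diverges.

In every case the geodesic is future complete. ∎

*Proof of (c).* On $(-1,0)\times\mathbb R\times T^2$ take the Kasner solution of (3) and (4),

$$\tilde g=-d\tau^2+dz^2+|\tau|\,(dx^2+dy^2),\qquad \chi=-\ln|\tau|.$$

A torus of constant $\tau$ and $z$ has both null expansions equal to $1/\tau<0$ in $\tilde g$, so it is trapped. Its normal null geodesics have $dz=\pm d\tau$, and $\tau$ is a $\tilde g$-affine parameter on them. Their $g$-affine length is $\int d\tau/\varphi=\int e^{-\chi}d\chi/\varphi$, which is infinite by (7). ∎

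### Summary for collapsing compact objects

| Coupling | Potential | Consequence of a trapped surface $S$ |
|---|---|---|
| $I_1<\infty$ | any | a light ray normal to $S$ is incomplete |
| $I_1=\infty$ | suitable $U>0$ | spacetime can be future complete |
| $I_1=\chi_\infty=\infty$ | $U=0$ | all light rays normal to $S$ can be complete |

## V. Cosmology

Throughout this section $U=0$. Reversing time turns each result on contracting universes into a result on the past of an expanding one.

### A. Closed universes without symmetry

We assume the SEC and $T\le0$. Both hold for the fluids $p=(\gamma-1)\rho$ with $1\le\gamma\le4/3$ used in [1], for electromagnetic fields and for collisionless matter.

**Theorem 2.** *Consider a solution with a compact contracting Cauchy surface $\Sigma$, whose matter obeys the SEC and $T\le0$.*

*(a) If $K<\infty$, and in particular if $\underline\omega>-1$, the proper times of all future timelike curves from $\Sigma$ have a common finite bound.*

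*(b) If $\underline\omega>-3/8$, almost every null geodesic is also future incomplete.*

For constant $\omega>-1$, a result of type (a) follows from [9,11] under a somewhat weaker energy condition. Step 2 below is the focusing argument of [8,11]. The new step is to apply it to a family of auxiliary metrics whose curvature does not involve $d\omega/d\varphi$, and then to compare lengths with $g$.

We use the following facts about a compact spacelike Cauchy surface [16, Sec. 2]. Each point in its future is reached by a maximizing normal geodesic with no earlier focal point. The cut locus is closed and has measure zero. Away from it, the normal exponential map is a diffeomorphism, and the distance from $\Sigma$ is smooth with unit gradient.

*Proof.* Choose $\varphi_*=\min_\Sigma\varphi$, so that $\chi\le0$ on $\Sigma$. Let $\tilde n$ and $-h$ be the unit normal and mean curvature of $\Sigma$ in $\tilde g$, and put $h_0=\min_\Sigma h>0$. Fix $\epsilon\in(0,1]$ with $\epsilon|\tilde n(\chi)|\le h_0$ on $\Sigma$. For $0<b<1$ define

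$$\Omega=1+\epsilon e^{b\chi},\qquad f=\ln\Omega,\qquad \hat g=\Omega\,\tilde g.$$

The derivatives of $f$ with respect to $\chi$ satisfy

$$0\le f_\chi\le1,\qquad f_{\chi\chi}\ge0,\qquad f_\chi^2+f_{\chi\chi}=\Omega_{\chi\chi}/\Omega\le b^2.\tag{15}$$

*Step 1: a curvature bound.* The conformal transformation rules give

$$\hat R_{\mu\nu}+\hat\nabla_\mu\hat\nabla_\nu f=\tilde R_{\mu\nu}-\tfrac12\partial_\mu f\,\partial_\nu f-\tfrac12(\tilde\Box f)\,\tilde g_{\mu\nu}.$$

Let $u$ be a $\tilde g$-unit timelike vector. Then $(\tilde\nabla\chi)^2\ge-u(\chi)^2$. Also $\tilde\Box\chi\ge0$, by (4) and $T\le0$. Hence

$$\tilde\Box f=f_\chi\tilde\Box\chi+f_{\chi\chi}(\tilde\nabla\chi)^2\ge-f_{\chi\chi}\,u(\chi)^2.$$

Using (3), the SEC and (15), we obtain

$$(\hat R_{\mu\nu}+\hat\nabla_\mu\hat\nabla_\nu f)u^\mu u^\nu\ge\tfrac12\big(1-f_\chi^2-f_{\chi\chi}\big)u(\chi)^2\ge\frac{u(f)^2}{\mu_b},\qquad \mu_b=\frac{2}{1-b^2}.\tag{16}$$

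Both sides are quadratic in $u$, so (16) holds for every timelike vector.

*Step 2: a bound on $\hat g$-lengths.* Follow the unit-speed $\hat g$-geodesics normal to $\Sigma$. Let $\hat\theta$ be their expansion and put $P=f'-\hat\theta$. The Raychaudhuri equation, (16) and the Cauchy-Schwarz inequality give

$$P'\ge\frac{\hat\theta^2}{3}+\frac{f'^2}{\mu_b}\ge\frac{P^2}{3+\mu_b}.$$

On $\Sigma$ we have $\Omega\le2$ and $f_\chi\le\epsilon$, so

$$P=\Omega^{-1/2}\big(h-\tfrac12\tilde n(f)\big)\ge h_0/3.$$

Thus $P$ stays positive, and a segment without focal points has length at most $3(3+\mu_b)/h_0$. Every future timelike curve from $\Sigma$, with $\tilde g$-proper time $\tau$, therefore satisfies

$$\int\sqrt{1+\epsilon e^{b\chi}}\;d\tau\le\frac{3(3+\mu_b)}{h_0}\qquad\text{for all }0<b<1.\tag{17}$$

*Step 3: proof of (a).* The $g$-proper time of the curve is $\int\varphi^{-1/2}d\tau$. Where $\chi\le0$ we have $\varphi\ge\varphi_*$, so (17) with $b=1/2$ bounds that part of the integral.

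For the remainder, let

$$m(s)=\int_{0<\chi\le s}e^{\chi/2}\,d\tau.$$

For $s\ge2$ take $b=1-1/s$. Then $\mu_b\le2s$, and $e^{\chi}\le e\cdot e^{b\chi}$ wherever $\chi\le s$. So (17) and the monotonicity of $m$ give $m(s)\le C(1+s)$ for all $s\ge0$, with $C$ depending only on $\epsilon$ and $h_0$.

The function $E$ of (6) is nonincreasing, and $K<\infty$ implies $E(0)<\infty$. The set $\{s>0:E(s)>y\}$ is an interval starting at zero. Call its length $s_y$. Then

$$\int_{\chi>0}\frac{d\tau}{\sqrt\varphi}\le\int_{\chi>0}E(\chi)\,e^{\chi/2}d\tau\le\int_0^{E(0)}m(s_y)\,dy\le C\,[E(0)+K].$$

This bound does not depend on the curve.

*Step 4: proof of (b).* Since $\underline\omega>-3/8$, we may take $j>3/2$ in (8). With $b=3/(2j)<1$ we get $\varphi^{-3}\le C\Omega^2$.

Let $\zeta$ be the $\hat g$-distance from $\Sigma$, which is bounded by (17). In Lemma 2 we then have $N^2=1/(\varphi\Omega)$ and $dV=\varphi^{-2}d\tilde V$, so

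$$\int N^2\,dV\le C\int\Omega\,d\tilde V=C\int e^{-f}\,d\hat V.$$

Along each normal geodesic up to its cut point, the density of $e^{-f}d\hat V$ has logarithmic derivative $-P<0$. The last integral is therefore at most $\sup\zeta$ times the $e^{-f}$-weighted volume of $\Sigma$. It is finite, and Lemma 2 applies. ∎

The same proof with constant $\varphi$ shows that almost every light ray is incomplete in general relativity, given the SEC and a compact contracting Cauchy surface.

### B. Homogeneous universes

Call a solution *homogeneous* if it has a compact Cauchy surface $\Sigma$ whose future is $[0,\tau_*)\times\Sigma$, with $\tilde g=-d\tau^2+\gamma_\tau$, and if $\varphi$ and the mean curvature of the slices depend only on $\tau$. This includes compact quotients of Bianchi and Kantowski-Sachs models. It also covers FLRW models of any curvature $k$, since passing to a quotient does not affect completeness. In this class we can go below $\omega=-1$.

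**Theorem 3.** *(a) If $I_{2/\sqrt3}<\infty$, and in particular if $\underline\omega>-9/8$, then almost every null geodesic is future incomplete in every contracting homogeneous solution obeying the SEC.*

*(b) If $I_{2/\sqrt3}=\infty$ and $\chi_\infty=\infty$, then every maximal contracting flat FLRW radiation solution with $\dot\chi>0$ initially, however small, is future null complete.*

*Proof.* (a) Let $v(\tau)$ be the volume of the slices, normalized to $v(0)=1$, and put $\zeta=\int_0^\tau v^{1/3}d\tau/\varphi$. Lemma 1 with $n=3$ and $q=1/3$ has $c=2/\sqrt3$, so $\zeta$ is bounded. Since $N^2=\varphi v^{-2/3}$,

$$\int N^2\,dV={\rm Vol}(\Sigma,\gamma_0)\int_0^{\tau_*}\frac{v^{1/3}}{\varphi}\,d\tau<\infty,$$

and Lemma 2 applies.

(b) For radiation, Eqs. (3) and (4) give

$$\dot\chi=\frac{Q}{\tilde a^3},\qquad 3\tilde H^2=\frac{Q^2}{4\tilde a^6}+\frac{r}{\tilde a^4},$$

with constants $Q>0$ and $r\ge0$. Hence

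$$-\frac{d\chi}{d\ln\tilde a}=2\sqrt3\,\Big(1+\frac{4r\tilde a^2}{Q^2}\Big)^{-1/2}.$$

So $\chi=-2\sqrt3\ln\tilde a+O(1)$ as $\tilde a\to0$. The affine length of a null geodesic is proportional to

$$\int\frac{\tilde a\,d\tau}{\varphi}=\frac1Q\int\frac{\tilde a^4\,d\chi}{\varphi}.$$

This is comparable to $\int e^{-2\chi/\sqrt3}d\chi/\varphi$, which is infinite by (7). ∎

The mechanism in (b) is the one studied for flat FLRW models in [7]. Its role here is to show that (a) is sharp.

For dust, no condition on $\omega$ is needed. Let $t$, $a$ and $H$ be the Jordan proper time, scale factor and Hubble rate.

**Proposition 4.** *For every coupling function and every $k$, a contracting FLRW dust solution with $\rho_0>0$ lasts a finite proper time $t_*$. For $k\le0$,*

$$t_*\le\frac{2\varphi_0}{\rho_0}\,\Big|H+\frac12\frac{d\ln\varphi}{dt}\Big|_{t=0}.\tag{18}$$

*Proof.* Eq. (3) reads

$$3\tilde H^2=\frac{\dot\chi^2}{4}+\frac{\rho}{\varphi^2}-\frac{3k}{\tilde a^2},\qquad \dot{\tilde H}=-\frac{\dot\chi^2}{4}-\frac{\rho+p}{2\varphi^2}+\frac{k}{\tilde a^2}.\tag{19}$$

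For dust, $p=0$ and $\rho a^3=\rho_0a_0^3$. With $\tilde a=\sqrt\varphi\,a$ and $d\tau=\sqrt\varphi\,dt$, these equations give

$$d(\tilde H\tilde a^3)=\tfrac12\rho_0a_0^3\,dt-2k\tilde a\,d\tau.$$

By (10), $\tilde H$ stays negative, $\tilde a\le\tilde a_0$ and $\tau\le1/|\tilde H_0|$. Integrating,

$$\tfrac12\rho_0a_0^3\,t\le|\tilde H_0|\tilde a_0^3+\frac{2\max(k,0)\,\tilde a_0}{|\tilde H_0|}.$$

For $k\le0$ this is (18). ∎

Flat dust collapse in general relativity attains equality in (18).

### C. Expanding universes

The fine-tuned Big Rip left as a possibility in case I-d of [1] can also be excluded for flat and open models.

**Proposition 5.** *Suppose $\varphi_->0$ or $\chi_\infty=\infty$. In an FLRW solution with $k\le0$, $\rho>0$, the SEC and $\tilde H_0>0$, the scale factor $a$ cannot tend to infinity in finite proper time.*

*Proof.* If it did, the conformal time $\eta=\int dt/a$ would stay bounded. By (19), the quantity $\dot{\tilde a}=d\ln\tilde a/d\eta$ never vanishes, and by the SEC it is nonincreasing. It is therefore positive and bounded.

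Eq. (19) also gives $|d\chi/d\eta|\le2\sqrt3\,\dot{\tilde a}$. So $\tilde a$ and $\chi$ stay bounded. Then $\varphi$ is bounded away from zero and $a=\tilde a/\sqrt\varphi$ is bounded, a contradiction. ∎

### Summary for cosmology

| Setting | Sufficient condition | Conclusion |
|---|---|---|
| contracting, no symmetry | $\underline\omega>-1$ | all timelike geodesics incomplete |
| contracting, no symmetry | $\underline\omega>-3/8$ | almost all null geodesics incomplete |
| contracting, homogeneous | $\underline\omega>-9/8$ (sharp) | almost all null geodesics incomplete |
| contracting, FLRW dust | none needed | finite lifetime |
| expanding, FLRW, $k\le0$ | $\underline\omega>-3/2$ | no Big Rip |

## VI. Conclusions

Penrose's theorem holds in the Jordan frame, for all potentials, exactly when $I_1<\infty$. Hawking's theorem holds in the theory without potential whenever $K<\infty$. Both conditions involve only the behavior of $\omega$ as $\varphi\to0$. A region of negative $\omega$ at finite $\varphi$, such as the one responsible for the bounce in [1], may reverse the contraction of the scale factor for a while. It cannot make the spacetime complete.

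As in the classical theorems, we have proved incompleteness and not the divergence of curvature. Two questions remain open for $U=0$.

First, when $I_1=\infty$, Theorem 1(c) shows that the light rays normal to a trapped surface can all be complete. It does not show that all other null geodesics can be complete too. For constant coupling we leave this undecided in the range $-9/8<\omega\le-1$.

Second, we have not shown that the thresholds in Theorem 2 are optimal. The solutions of [6] place the best threshold for part (a) between $-4/3$ and $-1$. Theorem 3(b) places the one for part (b) between $-9/8$ and $-3/8$.
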